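\documentclass[preprint,10pt]{elsarticle}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\begin{frontmatter}
\title{Localized multipole nonparaxial solitary waves of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the cubic nonlinear Helmholtz equation with third and fourth order dispersion, self steepening and self frequency shift. Its known dipole and quadrupole waves need an exact relation between the last two effects, and the known quadrupole is periodic, not localized. We prove that, for every $N\ge2$, the equation has infinitely many exponentially localized travelling waves made of $N$ pulses. No equality among the coefficients is needed. Under three sign conditions, the waves exist for almost all values of the two non-Kerr coefficients, and for all values in an explicit region. We obtain their amplitude, velocity, chirp and pulse spacings asymptotically. When the earlier relation does hold, we obtain waves with exactly $N$ intensity peaks and $N-1$ zeros. The case $N=4$ gives a localized quadrupole.
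\end{abstract}
\end{frontmatter}

A bright pulse in a medium with fourth order dispersion can resonate with two linear waves, and it then sheds weak radiation. A group of pulses can still be exactly localized if the radiation of its members cancels and the forces between them balance. We show that both requirements can be met, for any number of pulses from two upward, by adjusting the wave alone. The medium does not have to be tuned.

\section{Introduction}

The nonlinear Helmholtz (NLH) equation describes optical propagation without the slowly varying envelope approximation \cite{cmn}. Saha, Roy and Khare \cite{srk} added third and fourth order dispersion, self steepening (SS) and self frequency shift (SFS) to it. They found a $\sech\tanh$ dipole soliton and three periodic waves, one of which can have a quadrupole structure within a period. That wave does not decay, and it reduces to the dipole as its period grows. Moreover, all four solutions require $3a_4+2a_5=0$, where $a_4$ and $a_5$ are the SS and SFS coefficients.

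Multi-hump waves have a longer history in paraxial models. The exact dipole appears in \cite{tk}, and approximate sums of dipoles are studied in \cite{kt}. Multi-pulses are known rigorously when there is no resonance with linear waves \cite{pa}. The dipole, however, lies in the resonant regime. There, bound states formed by cancellation of radiation were found numerically and by formal asymptotics by Buryak \cite{bur} and by Calvo and Akylas \cite{ca}; see also \cite{kcbs,champ}. These works are the closest to ours, and the mechanism we use is theirs.

The rigorous results for this regime that we know concern four dimensional reversible or Hamiltonian systems. The multi-pulse cascades of \cite{mho} start from an existing localized wave that satisfies nondegeneracy conditions. The multi-loop orbits of \cite{jbl} have periodic tails. The localized waves in \cite{tp,bgp} have a single hump, as do those in the recent asymptotic and numerical study \cite{bglp}. With general SS and SFS the profile is complex, the system is eight dimensional, and the nonlinear term is not a gradient.

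Our objective is to remove both limitations of \cite{srk}. We construct localized $N$-pole waves for every $N\ge2$ with no relation between SS and SFS. To our knowledge, an existence proof for all $N$ is new even for the pure Kerr paraxial equation, which is included. The proof combines a multi-bump Lyapunov--Schmidt reduction \cite{oh} with a rigorous form of the wavenumber-domain method of Akylas and Yang \cite{ay}. The radiation is shown to be nonzero by a sign argument, an idea used for a scalar equation in \cite{am}.

Section 2 reduces the model to an ordinary differential equation. Section 3 states and derives the solutions, Section 4 treats their robustness, and Section 5 concludes. The estimates for a single pulse are proved in the Appendix.

\section{Theoretical model}

We consider Eq.~(4) of \cite{srk},
\begin{equation}\label{nlh}
i\psi_x+\frac{a_1}{2}\psi_{tt}+a_2|\psi|^2\psi+i\left[a_3\psi_{ttt}+a_4(|\psi|^2\psi)_t+a_5\psi(|\psi|^2)_t\right]+a_6\psi_{xx}+a_7\psi_{tttt}=0 .
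\end{equation}
The coefficients are real, $a_2a_7\neq0$, and $a_6\ge0$ is the nonparaxial parameter. Linear waves $e^{i(kx-\omega t)}$ obey $k+a_6k^2=q(\omega)$, where $q(\omega)=a_7\omega^4-a_3\omega^3-\frac12a_1\omega^2$. Put
\[
\omega_0=\frac{a_3}{4a_7},\quad \gamma=a_2+\omega_0a_4,\quad
B=\frac{a_1}{2}+6a_7\omega_0^2+\frac{a_6\,q'(\omega_0)^2}{1+4a_6q(\omega_0)},\quad \Omega=\sqrt{B/a_7}.
\]
We assume throughout that
\begin{equation}\label{sign}
1+4a_6q(\omega_0)>0,\qquad a_7B>0,\qquad a_7\gamma>0 .
\end{equation}
Fix a root $k_0$ of $k+a_6k^2=q(\omega_0)$ and let $c_0=q'(\omega_0)/(1+2a_6k_0)$. For $a_6>0$ the two roots give forward and backward waves.

We use the ansatz
\begin{equation}\label{ans}
\psi=A\,U(\xi)\,e^{i(kx-\omega t)},\qquad \xi=\beta(t-cx),
\end{equation}
with $U$ complex. Take two parameters $\ka=1/\ep\gg1$ and $|\Delta|\le\ep$. Write $\ka_\pm=\ka\pm\Delta$ and $\beta=\sqrt{R/(\ka_+\ka_-)}$, and determine $\omega,k,c,R$ from
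\begin{equation}\label{par}
\begin{aligned}
4a_7\omega-a_3&=2a_7\beta\Delta, & k+a_6k^2-q(\omega)&=a_7\beta^2R,\\
c(1+2a_6k)-q'(\omega)&=-2a_7\beta^3\Delta, & a_6c^2-\tfrac12q''(\omega)&=a_7(R-\beta^2).
\end{aligned}
\end{equation}
At $\ep=0$ this system has the solution $(\omega_0,k_0,c_0,\Omega^2)$, and its Jacobian is triangular and invertible. The implicit function theorem gives a solution within $O(\ep^2)$ of that point. Hence $\ka=\Omega/\beta+O(\ep)$. Relations (\ref{par}) restrict the wave, not the medium. They say that
\[
q(\omega-\beta\nu)-(k-c\beta\nu)-a_6(k-c\beta\nu)^2=-a_7\beta^2R\,(1+\nu^2)p(\nu),\quad
p(\nu)=\Big(1-\frac{\nu}{\ka_+}\Big)\Big(1+\frac{\nu}{\ka_-}\Big).
\]
With $A^2=2a_7R\beta^2/(a_2+\omega a_4)$, Eq.~(\ref{nlh}) therefore becomes
\begin{equation}\label{ode}
\cL U=\cN(U),\qquad \cL=(1-\partial^2)\,p(-i\partial),\qquad
\cN(U)=2|U|^2U+2i\ep\left(2\alpha_1|U|^2U'+\alpha_2U^2\bar U'\right).
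\end{equation}
Here $\partial=d/d\xi$, and as $\ka\to\infty$,
\[
\alpha=(\alpha_1,\alpha_2)=\frac{\beta\ka}{a_2+\omega a_4}\Big(a_4+\frac{a_5}2,\;a_4+a_5\Big)\ \longrightarrow\
\alpha^0=\frac{\Omega}{\gamma}\Big(a_4+\frac{a_5}2,\;a_4+a_5\Big).
\]
We also write $\alpha_3=\alpha_1-\alpha_2$ and $\sigma=\alpha_1+\alpha_2/2$. The constraint of \cite{srk} is $\sigma=0$.

\section{Multipole solitary waves}

The radiation of one pulse is measured by four Stokes constants $\Lambda_\pm(\alpha)$ and $\tilde\Lambda_\pm(\alpha)$, constructed in the Appendix. They are entire functions of $\alpha$ alone. They are real for real $\alpha$, and positive when $|\alpha_1|,|\alpha_2|,|\alpha_3|<1$. Put
\[
\Gamma=\Lambda_+\tilde\Lambda_++\Lambda_-\tilde\Lambda_-,\qquad z_j=\frac{\sin(\pi j/N)}{\sin(\pi/N)} .
\]
Below, $N$ and the $a_i$ are fixed, $o(1)$ refers to $\ka\to\infty$, and $C$ denotes constants independent of $\ka$.

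\medskip\noindent
{\bf Solution I. Localized $N$-pole with independent SS and SFS.}
{\it Let $N\ge2$. For every sufficiently large $\ka_*$, Eq.~(\ref{nlh}) has an exponentially decaying solution (\ref{ans}) with $\Omega/\beta=\ka_*+o(1)$ and
\begin{equation}\label{shape}
U(\xi)=\sum_{j=1}^Ne^{i\phi_j}\sech(\xi-\xi_j)\Big[1-\frac{i\beta(3a_4+2a_5)}{2\gamma}\tanh(\xi-\xi_j)\Big]+O(\beta^2)
\end{equation}
uniformly in $\xi$, provided (\ref{sign}) holds and
\begin{equation}\label{nd}
\Lambda_+\Lambda_-\Gamma\neq0\quad\text{at }\alpha^0 .
\end{equation}
Its parameters are $(\omega,k,c)=(\omega_0,k_0,c_0)+O(\beta^2)$ and $A=\beta\sqrt{2B/\gamma}+O(\beta^3)$. Its spacings are
\begin{equation}\label{space}
\xi_{j+1}-\xi_j=\frac{\pi\Omega}{\beta}-4\ln\frac{\Omega}{\beta}-\ln\frac{\pi^2|\Gamma|z_j^2}{8}+o(1).
\end{equation}
The phase steps $\phi_{j+1}-\phi_j$ tend to $\pi$ if $\Gamma>0$ and to $0$ if $\Gamma<0$. Above any fixed level in $(0,1)$, $|U|$ has exactly $N$ local maxima once $\ka_*$ is large enough.

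Condition (\ref{nd}) holds, with $\Gamma>0$, whenever
\begin{equation}\label{hex}
\Omega\max\left\{|a_4+\tfrac12a_5|,\ |a_4+a_5|,\ \tfrac12|a_5|\right\}<|a_2+\omega_0a_4| .
\end{equation}
With the other coefficients fixed, it holds on an open subset of full measure of the pairs $(a_4,a_5)$ allowed by (\ref{sign}).}

\medskip\noindent
{\bf Solution II. Localized $N$-pole with exactly $N-1$ zeros.}
{\it Let $N\ge2$. Provided (\ref{sign}) holds and $3a_4+2a_5=0$, waves with the properties above exist without condition (\ref{nd}), with $\Gamma=\Gamma(0)>0$. Their profile is real up to a constant phase. Their intensity has exactly $N$ local maxima and exactly $N-1$ zeros on the whole line.}

\medskip
For $N=4$, Solution II is a quadrupole in the sense of \cite{srk}, with four peaks and three dips, and it decays at infinity.

The last paragraph of Solution I follows from the stated properties of the Stokes constants. Indeed, (\ref{hex}) says that $|\alpha_l^0|<1$ for $l=1,2,3$. So the analytic function $\Lambda_+\Lambda_-\Gamma$ is not identically zero, and its real zeros form a closed null set. Finally, $(a_4,a_5)\mapsto\alpha^0$ is a local diffeomorphism because $a_2\ne0$.

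\medskip\noindent
{\bf The single pulse.} Let $S=\sech\xi$, $\cN_0(U)=2|U|^2U$ and $\cG_0=(1-\partial^2)^{-1}$. Define
\[
\br{u,v}=\mathrm{Re}\!\int\bar uv\,d\xi,\qquad \hat u(\nu)=\frac1{2\pi}\int ue^{-i\nu\xi}d\xi,\qquad
\mu=\ka^2e^{-\pi\ka/2},
\]
and let $Z^1=\xi e^{-\xi^2}$, $Z^2=ie^{-\xi^2}$. We use the standard fact that the bounded solutions of $(1-\partial^2)r=\cN_0'(S)r$ are the real combinations of $S'$ and $iS$. Integration by parts gives the adjoint of $\cN'(V)$:
\begin{equation}\label{adj}
\cN'(V)^*W=4|V|^2W+2V^2\bar W+2i\ep\left[2\alpha_1|V|^2W'-\alpha_2V^2\bar W'+2\alpha_3V'(\bar VW+V\bar W)\right].
\end{equation}
In particular, $\cN'(V)^*(iV)=i\cN(V)$.

\medskip\noindent
{\bf Lemma.} {\it For bounded real $\alpha$, $|\Delta|\le\ep$ and large $\ka$, there are Schwartz functions $V,W,f,g$ and real numbers $\lambda_1,\lambda_2$, continuous in the parameters, such that
\begin{equation}\label{VW}
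\cL V=\cN(V)-f,\qquad \cL W=\cN'(V)^*W+\lambda_1Z^1+\lambda_2Z^2-g .
\end{equation}
The following statements hold uniformly in $\alpha$ and $\Delta$.
\begin{itemize}
\item[(a)] $\hat V,\hat f$ are real and $\hat W,\hat g$ are imaginary. If $\alpha=0$ and $\Delta=0$, then $V$ and $f$ are real.
\item[(b)] $V=S+i\ep\sigma S'+O(\ep^2)$. The functions $V-S$, $W-S'$ and their first two derivatives are $o(1)e^{-|\xi|}$.
\item[(c)] $|f|+\ep|g|\le C\mu e^{-3|\xi|/2}$ and $|\cG_0f|+|(\cG_0f)'|+\ep|\cG_0g|\le C\ep\mu e^{-2|\xi|/3}$.
\item[(d)] $\hat f(\pm\ka_\pm)=\mu(\Lambda_\pm+o(1))$ and $\hat g(\pm\ka_\pm)=\pm i\ka\mu(\tilde\Lambda_\pm+o(1))$.
\end{itemize}}

\noindent
{\bf Derivation of Solution I.} Choose positions and phases with $\xi_{N+1-j}=-\xi_j$ and $\phi_{N+1-j}=-\phi_j$. Put $L_j=\xi_{j+1}-\xi_j$ and $\varphi_j=\phi_{j+1}-\phi_j$, and assume $C^{-1}\mu^2\le e^{-L_j}\le C\mu^2$. For a function $u$ write $u_j=e^{i\phi_j}u(\cdot-\xi_j)$. We seek $U=U_0+r$, where $U_0=\sum_jV_j$.

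\smallskip
{\it Step 1: the correction $r$.} By residues, $\cL$ has the $C^2$ fundamental solution
\begin{equation}\label{green}
\cG(\xi)=\frac{e^{-|\xi|}}{2p(i\sgn\xi)}-\frac i4\sgn\xi\,\big(\ep_+e^{i\ka_+\xi}-\ep_-e^{-i\ka_-\xi}\big),\qquad
\ep_\pm=\frac{\ka_+\ka_-}{\ka(1+\ka_\pm^2)}\sim\ep .
\end{equation}
Let $\varsigma$ be a smooth odd cutoff of fixed shape, equal to $0$ on $[0,\ka^2]$ and to $1$ on $[\ka^2+1,\infty)$. We remove the far field by setting
\[
\tilde\cG H=\cG*H+\frac{i\pi}2\,\varsigma\,\big(\ep_+\hat H(\ka_+)e^{i\ka_+\xi}-\ep_-\hat H(-\ka_-)e^{-i\ka_-\xi}\big).
\]
With $\varpi=e^{-(|\xi|-\ka^2)_+/2}$, define the spaces $X\subset C^1$ and $Y$ by the norms
\[
\|r\|_X=\sup\frac{|r|+\ep^{1/2}|r'|}{\varpi},\qquad \|H\|_Y=\int\frac{|H|}{\varpi}\,d\xi .
\]
For $\xi>\ka^2+1$ the oscillatory part of $\tilde\cG H$ involves only integrals over $(\xi,\infty)$, and similarly on the left. So (\ref{green}) gives $\|\tilde\cG-\cG_0\|_{Y\to X}=O(\ep^{1/2})$, while $\|\cG_0\|_{Y\to X}\le C$. We solve
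\begin{equation}\label{proj}
\begin{gathered}
r=\tilde\cG H,\qquad \br{Z^1_j,r}=\br{Z^2_j,r}=0,\\
H=\cN(U_0+r)-\sum_j\cN(V_j)+\sum_jf_j+\mathcal Z,\qquad \mathcal Z=\sum_j(b^1_jZ^1_j+b^2_jZ^2_j),
\end{gathered}
\end{equation}
for $(r,b)\in X\times\mathbb R^{2N}$. If in addition $b=0$ and $\hat H(\pm\ka_\pm)=0$, then $U$ is an exponentially decaying solution of (\ref{ode}).

By (b), the linear part of (\ref{proj}) differs by $o(1)$ in norm from
\[
(r,b)\mapsto\Big(r-\cG_0\Big[\sum_j\cN_0'(S_j)r+\mathcal Z\Big],\ \br{Z^1_j,r},\ \br{Z^2_j,r}\Big).
\]
This map is the identity plus a compact operator, and its inverse is bounded uniformly for large $\ka$. To see this, suppose that unit vectors $(r,b)$ have images tending to zero along a sequence $\ka\to\infty$. In the frame of pulse $j$, a subsequence of $r$ converges locally uniformly to a bounded solution of $(1-\partial^2-\cN_0'(S))r=b^1Z^1+b^2Z^2$ that is orthogonal to $Z^1,Z^2$. Pairing with $S'$ and $iS$ gives $b^1=b^2=0$, and orthogonality then gives $r=0$. Thus the square bracket tends to zero in $Y$, so $(r,b)\to0$, a contradiction.

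By (b) and (c), the inhomogeneous term $\tilde\cG[\cN(U_0)-\sum\cN(V_j)+\sum f_j]$ is $O(\ep^{1/2}\mu)$ in $X$. The part of $H$ that is nonlinear in $r$ has $Y$ norm at most $C\|r\|_X^2+C\ka^2\|r\|_X^3$, with the corresponding Lipschitz bound. The contraction principle gives a locally unique solution, continuous in all parameters, with
\begin{equation}\label{size}
\|r\|_X+|b|+\Big\|H-\sum_jf_j\Big\|_Y\le C\ep^{1/2}\mu .
\end{equation}
Problem (\ref{proj}) is invariant under $r(\xi)\mapsto\overline{r(-\xi)}$, $b_j\mapsto-b_{N+1-j}$. By uniqueness, $\hat H$ is real and $b_{N+1-j}=-b_j$.

\smallskip
{\it Step 2: radiation and forces.} Put $\Theta_j^\pm=\ka_\pm\xi_j\mp\phi_j$. From (d) and (\ref{size}),
\begin{equation}\label{rad}
\hat H(\pm\ka_\pm)=\mu\Big[\Lambda_\pm\sum_j\cos\Theta_j^\pm+o(1)\Big].
\end{equation}
Define the forces $\Pi_j^1=-\br{W_j,\mathcal Z}$ and $\Pi_j^2=-\br{iV_j,\mathcal Z}$, and let $n=\lfloor N/2\rfloor$. The map $b\mapsto\Pi$ is close to an invertible diagonal matrix, and $\Pi_{N+1-j}=-\Pi_j$. So $b=0$ as soon as $\Pi^1_j=\Pi^2_j=0$ for $j\le n$.

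The function $\cL r-H$ is bounded and is supported in $\ka^2\le|\xi|\le\ka^2+1$, where $W_j=O(e^{-\ka^2/2})$. Pair it with $W_j$ and use (\ref{VW}) and the orthogonality in (\ref{proj}). This gives
\begin{equation}\label{force}
\Pi_j^1=\Big\langle W_j,\ \cN(U_0)-\sum_l\cN(V_l)\Big\rangle+\br{g_j,r}+o(\mu^2).
\end{equation}
The error collects three kinds of terms. Those nonlinear in $r$ are $O(\ep\mu^2)$. The term $\br{W_j,(\cN'(U_0)-\cN'(V_j))r}$ is $O(\ka\mu^3)$. The term $\br{W_j,f_l}$ is $O(\mu^3)$ for $l\ne j$ and vanishes for $l=j$ by (a).

The first term of (\ref{force}) is a sum of integrals of four pulse factors. If no index occurs three times, the factors split into two pairs with distinct indices, and the integral is $O(\ka\mu^4)$. What remains is $\sum_{l\neq j}\br{W_j,\cN'(V_j)V_l}$, in which only neighbours contribute at order $\mu^2$. Now $e^{L}V(\xi\mp L)\to2e^{\pm\xi}$ for $L=L_j$ or $L_{j-1}$, and $\int S^3e^{\xi}d\xi=2$. By dominated convergence the first term equals
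\[
-8e^{-L_j}\cos\varphi_j+8e^{-L_{j-1}}\cos\varphi_{j-1}+o(\mu^2),
\]
with the convention $e^{-L_0}=e^{-L_N}=0$.

For the second term, convolution with $\cG$ is symmetric, and $\sup|\cG*g|\le C\mu$ by (c) and (\ref{green}). Hence (\ref{size}) gives $\br{g_j,r}=\sum_l\br{g_j,\cG*f_l}+o(\mu^2)$. The term $l=j$ vanishes by (a). For $l\ne j$ we may drop the decaying part of $\cG$ and replace $\sgn\xi$ by $\sgn(j-l)$, at a cost $O(\ka\mu^3)$. Then (d) yields
\[
\br{g_j,r}=-\pi^2\mu^2\sum_\pm\Lambda_\pm\tilde\Lambda_\pm\sum_{l\ne j}\sgn(j-l)\cos(\Theta_j^\pm-\Theta_l^\pm)+o(\mu^2).
\]

The same pairing can be made with $(iV,if)$ in place of $(W,g)$. In that case $\br{if_j,r}=o(\mu^2)$ by (\ref{size}), and the neighbours contribute $8e^{-L_j}\sin\varphi_j-8e^{-L_{j-1}}\sin\varphi_{j-1}$. Summing over the first $j$ pulses, we obtain
\begin{equation}\label{bal}
\begin{aligned}
\sum_{l\le j}\Pi^1_l&=-8e^{-L_j}\cos\varphi_j+\pi^2\mu^2\sum_\pm\Lambda_\pm\tilde\Lambda_\pm\sum_{l\le j<l'}\cos(\Theta_l^\pm-\Theta_{l'}^\pm)+o(\mu^2),\\
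\sum_{l\le j}\Pi^2_l&=8e^{-L_j}\sin\varphi_j+o(\mu^2).
\end{aligned}
\end{equation}

\smallskip
{\it Step 3: solution of the reduced equations.} We must make the $2n+2$ real quantities (\ref{rad}) and (\ref{bal}), $j\le n$, vanish. From now on the Stokes constants are evaluated at $\alpha^0$. Let $\varphi_*=\pi$ if $\Gamma>0$ and $\varphi_*=0$ if $\Gamma<0$. Put
\[
L_j^0(\ka)=\pi\ka-4\ln\ka-\ln(\pi^2|\Gamma|z_j^2/8),
\]
and let $m_j$ be the integer part of $\ka_*L_j^0(\ka_*)/2\pi$. Introduce bounded unknowns $\tau,\vartheta\in[-1,1]$ and $\theta,\eta\in\mathbb R^n$ through
\[
\ka=\ka_*+\tau,\qquad \Delta=\frac{\vartheta}{\pi\ka},\qquad L_j=\frac{2\pi m_j+\varphi_*+\theta_j}{\ka},\qquad \varphi_j=\varphi_*+\eta_j ,
\]
extended symmetrically under $j\mapsto N-j$. Then $L_j=L_j^0(\ka)-2\pi\tau+o(1)$, so Steps 1 and 2 apply. Moreover,
\[
\Theta^\pm_{j+1}-\Theta^\pm_j=\theta_j^\pm+o(1)\pmod{2\pi},\qquad \theta_j^\pm=\theta_j\pm(\vartheta-\eta_j).
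\]
Given $\theta$, let $\Theta_j=-\Theta_{N+1-j}$ be the angles with increments $\theta_j$, and set
\[
\zeta_j=\sum_{l\le j}e^{i\Theta_l},\qquad J(\theta)=\zeta_N=\sum_l\cos\Theta_l,\qquad T_j(\theta)=\mathrm{Re}\,\bar\zeta_j(J-\zeta_j).
\]
After division by nonzero factors, our continuous equations converge uniformly, as $\ka_*\to\infty$, to
\begin{equation}\label{lim}
J(\theta^\pm)=0,\qquad \sin\eta_j=0,\qquad
\Gamma z_j^2e^{2\pi\tau}\cos\eta_j+\sum_\pm\Lambda_\pm\tilde\Lambda_\pm T_j(\theta^\pm)=0 .
\end{equation}
One solution is $\theta_j=2\pi/N$, $\eta=0$, $\vartheta=\tau=0$. There the unit vectors $e^{i\Theta_l}$ are the sides of a regular polygon, so $J=0$ and $T_j=-|\zeta_j|^2=-z_j^2$.

This solution is nondegenerate. Let $(\dot\theta,\dot\eta,\dot\vartheta,\dot\tau)$ lie in the kernel of the Jacobian. The second group of equations gives $\dot\eta=0$. Each positive $\Theta_l$ lies in $(0,\pi)$ and is nondecreasing in each $\theta_j$, and $\Theta_N$ is strictly increasing. Hence $\partial J/\partial\theta_j<0$ for all $j\le n$. The first pair of equations then gives $\dot\vartheta=0$ and $dJ(\dot\theta)=0$. Since $\Gamma\ne0$, the last group becomes
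\[
d|\zeta_j|^2(\dot\theta)=2\pi z_j^2\dot\tau .
\]
As $|\zeta_1|\equiv1$, we get $\dot\tau=0$. For $2\le j\le n$, $|\zeta_j|^2$ depends only on $\theta_1,\dots,\theta_{j-1}$, and
\[
\frac{\partial|\zeta_j|^2}{\partial\theta_{j-1}}=-2\sum_{l=1}^{j-1}\sin\frac{2\pi l}{N}<0 .
\]
Thus $\dot\theta_1=\dots=\dot\theta_{n-1}=0$, and $dJ(\dot\theta)=0$ gives $\dot\theta_n=0$.

The Brouwer degree of (\ref{lim}) on every small ball about this solution is therefore $\pm1$. So the exact equations have a solution for all large $\ka_*$, and it can be chosen to converge to that of (\ref{lim}). This proves existence, (\ref{space}) and the statement on the phases. Formula (\ref{shape}) follows from (b) and (\ref{size}). Finally, (\ref{green}) gives $r''=O(\ka\mu)$, so $U-\sum_jS_j\to0$ in $C^2$. This gives the count of the maxima. \hfill$\square$

\medskip\noindent
{\bf Derivation of Solution II.} If $\sigma=0$ and $U$ is a constant phase times a real function, then $\cN(U)=\cN_0(U)$. It is therefore enough to find such a solution for $\alpha=0$. Take $\vartheta=0$, $\eta=0$ and $\phi_j=(j-\frac{N+1}2)\pi$. Problem (\ref{proj}) is now also invariant under $r\mapsto(-1)^{N+1}\bar r$, $b^2_j\mapsto-b^2_j$. Hence $b_j^2=0$, and $U$ and $H$ are $i^{N+1}$ times real functions. In particular $|\hat H(\ka)|=|\hat H(-\ka)|$. Only $J(\theta)=0$ and the last group in (\ref{lim}) remain, with unknowns $(\theta,\tau)$. Step 3 solves them as before.

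The real profile $u$ decays, so Eq.~(\ref{ode}) has the first integral
\[
\ep^2(2u'u'''-u''^2)+(1-\ep^2)u'^2-u^2+u^4=0 .
\]
At a critical point, $u^2(u^2-1)=\ep^2u''^2$, so either $u=0$ or $|u|\ge1$. Thus $u^2$ has no local maxima besides the $N$ already counted. The signs of $u$ at these maxima alternate, which gives $N-1$ zeros. Since $u$ is analytic and decays, any further zero would create another maximum of $u^2$. \hfill$\square$

\section{Robustness analysis}

In \cite{srk}, robustness is tested by simulations in which the parametric conditions are slightly violated. For Solution I, persistence of the exact wave follows from the construction. Conditions (\ref{sign}) and (\ref{nd}) are open. For fixed large $\ka_*$ and fixed $m_j$, the equations of Step 3 depend continuously on $a_1,\dots,a_7$ and have nonzero degree. So after any sufficiently small change of all seven coefficients, there is still an exactly localized $N$-pole with the same integers $m_j$.

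Consider the medium used for the dipole in \cite{srk}: $a_1=a_2=1$, $a_3=1/60$, $a_6=0.5$, $a_7=0.15$. Here $\omega_0=1/36$ and $\Omega<1.83$. Conditions (\ref{sign}) and (\ref{hex}) hold on the whole region $|a_4|+|a_5|\le1/2$. This region contains the point $(0.126,-0.189)$ chosen there, and it contains media with SS and no SFS.

The nonparaxial parameter acts on the waves through
\[
|c_0|=\frac{|q'(\omega_0)|}{\sqrt{1+4a_6q(\omega_0)}},\qquad
\frac{\partial B}{\partial a_6}=\frac{q'(\omega_0)^2}{(1+4a_6q(\omega_0))^2}.
\]
Suppose that $a_7>0$ and $q'(\omega_0)\neq0$. At fixed width $1/\beta$, the leading terms of both the amplitude and the spacing then grow with $a_6$.

These statements concern the existence of the waves. We do not prove that they are stable under propagation.

\section{Conclusion}

We have proved that the higher order NLH equation has localized dipoles, tripoles, quadrupoles and multipoles of every higher order. The relation $3a_4+2a_5=0$ is not needed for such waves. When it fails, each pulse carries the chirp shown in (\ref{shape}). The radiation phases of the pulses approach a regular $N$-gon, which gives the spacing law (\ref{space}).

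Unlike the waves of \cite{srk}, ours are not in closed form. They have small amplitude and well separated pulses, and we have not estimated how large $\ka_*$ must be. Their continuation to large amplitude, their dynamical stability, and the case in which (\ref{nd}) fails remain open.

\section*{Appendix: Proof of the Lemma}

Write $\br{\nu}=1+|\nu|$ and
\[
d(\nu)=(|\nu|-\ka)_+,\qquad h(\nu)=1+\frac{\ka}{\br{\ka-|\nu|}},\qquad \rho(\nu)=\min(1,\ep\br\nu).
\]
Note that $h\le C\br\nu$, and that
\begin{equation}\label{hlow}
h(\nu)\le C\br{s}\quad\text{if } s\ge0\text{ and }|\nu|\le\ka/2+s .
\end{equation}
Let $\chi_0(z)=\frac12(\mathrm{erfc}\,z-e^{-z^2})$, $\chi(\nu)=\chi_0(\nu-\ka_+)\chi_0(-\nu-\ka_-)$ and $m=\chi/p$. Since $\chi_0(0)=0$, the function $m$ is entire. At points $\nu+iy$ with $|y|\le2$,
\begin{equation}\label{mult}
|m|\le Che^{-d^2/2},\qquad |m-1|\le C\rho^2h,\qquad |1-\chi|\le Ce^{-(\ka-|\nu|)_+^2/2}.
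\end{equation}
We use the same letters for the corresponding Fourier multipliers.

\medskip\noindent
{\it (i) Construction.} With $\lambda Z=\lambda_1Z^1+\lambda_2Z^2$, we solve
\begin{equation}\label{reg}
V=\cG_0m\,\cN(V),\qquad W=\cG_0m\,[\cN'(V)^*W+\lambda Z],\qquad \int Z^l(W-S')\,d\xi=0\quad(l=1,2).
\end{equation}
Then (\ref{VW}) holds with $f=(1-\chi)\cN(V)$ and $g=(1-\chi)[\cN'(V)^*W+\lambda Z]$. We allow $\alpha$ in a bounded subset of $\mathbb C^2$. To keep the equations holomorphic, we read $\bar V$ as $V(-\xi)$ and $\bar W$ as $-W(-\xi)$.

For $\hat u$ holomorphic in $|y|<2/3$, put $u^\sharp(\nu)=\sup_{|y|<2/3}|\hat u(\nu+iy)|$. A triple product has a holomorphic transform in $|y|<2$, bounded there by $u_1^\sharp*u_2^\sharp*u_3^\sharp$. For $l\ge2$, the norm $\sup e^{|\nu|}\br\nu^lu^\sharp$ defines a Banach algebra $\cB_l$. By (\ref{mult}), $\cG_0m:\cB_2\to\cB_3$ is uniformly bounded and $\cG_0(m-1)$ is $O(\ep)$ on $\cB_3$. So (\ref{reg}) is an $O(\ep)$ perturbation, in $\cB_3$, of the system with $m=1$ and $\cN=\cN_0$.

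The operator $\cG_0S^2$ is compact on $\cB_3$ by Montel's theorem, since it gains both decay in $\nu$ and width of the strip. The unperturbed equation for $V$, linearized at $S$, corresponds to $1-\partial^2-6S^2$ on even functions and to $1-\partial^2-2S^2$ on odd ones. It is therefore injective, and hence invertible. For $W$ the parities are exchanged. The kernel and cokernel are then spanned by $S'$ and $S$, and they are removed by the constraints and by $\lambda$.

The function $V^0=S+i\ep\sigma S'$ satisfies $(1-\partial^2)V^0=\cN(V^0)-r_0$, where $r_0$ consists of the terms of $\cN(V^0)$ of order $\ep^2$ and higher. The implicit function theorem now gives a solution of (\ref{reg}), holomorphic in $\alpha$ and continuous in $\ka,\Delta$, with
\begin{equation}\label{first}
v:=V-V^0=O(\ep^2),\qquad w:=\ep(W-S')=O(\ep^2)\quad\text{in }\cB_3,\qquad \lambda=O(\ep).
\end{equation}
For real $\alpha$, uniqueness gives (a) and real $\lambda$, so the bars are true complex conjugates. Shifting the Fourier integrals to $y=\pm3/2$ shows that $m\cN(V)-2S^3$ and $m[\cN'(V)^*W+\lambda Z]-6S^2S'$ are $o(1)e^{-3|\xi|/2}$. Convolution with $\frac12e^{-|\xi|}$ gives (b).

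\medskip\noindent
{\it (ii) A product estimate.} Let $M\ge1$ and $1\le a\le a_*:=\pi/2-M\ep$. Suppose $u_l^\sharp\le\rho^{e_l}he^{-a|\nu|}$ with $e_l\ge0$, for $l=1,2,3$. Let $u$ be the product of the $u_l$, with $\ep\partial$ applied to the factors $j$ times in total. Put $e_*=j+e_1+e_2+e_3$. We claim that
\begin{equation}\label{prod}
\sup_{|y|<2}|\hat u(\nu+iy)|\le C\rho^{e_*}\br\nu^2\br d^{C}e^{-a|\nu|},\qquad
(\cG_0mu)^\sharp\le C\rho^{e_*}he^{-a|\nu|}.
\end{equation}
If two of the $u_l$ equal $S$, both bounds gain the factor $\min(1,1/(M\rho))$. The constants do not depend on $M$ or $a$.

To prove this, let $\nu_1+\nu_2+\nu_3=\nu$, with $|\nu_3|$ the largest of the three moduli. Put $\ell=\sum|\nu_l|-|\nu|\ge0$, $s=|\nu_1|+|\nu_2|$ and $d=d(\nu)$. Then
\[
\br s\le\br\nu\br\ell,\qquad \rho(\nu_l)\le\rho(\nu)\br\ell,\qquad \ep\br{\nu_l}\le C\rho(\nu)\br d\br\ell .
\]
Since $|\nu_1|,|\nu_2|\le(\ka+d+\ell)/2$, (\ref{hlow}) gives $h(\nu_1),h(\nu_2)\le C\br{d+\ell}$. If $|\nu|\le\ka/2$, it also gives $h(\nu_3)\le C\br\ell$. If $|\nu|>\ka/2$, we use $s\le\ka-|\nu_3|+d+\ell$ to get $h(\nu_3)\le1+2\br\nu\br{d+\ell}/\br s$. In both cases,
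\begin{equation}\label{dom}
\prod_{l=1}^3h(\nu_l)e^{-a|\nu_l|}\le C\br{d+\ell}^4\,\frac{\br\nu}{\br s}\,e^{-\ell}e^{-a|\nu|}.
\end{equation}
In the $(\nu_1,\nu_2)$ plane the area element is $4s\,ds$, and $\ell\ge(s-|\nu|)_+$. So the integral of $e^{-\ell/2}/\br s$ is at most $C\br\nu$, which proves the first bound. The second follows from (\ref{mult}). Since $S^\sharp\le Ce^{-\pi|\nu|/2}$, two factors $S$ supply an extra $e^{-M\ep s}$. The integral is then also at most $C/(M\ep)$, which gives the gain.

\medskip\noindent
{\it (iii) Sharp decay of the transforms.} Let $\Phi_a=\rho^{3/2}he^{-a|\nu|}$ and $E(a)=\sup v^\sharp/\Phi_a$. Because $m$ has Gaussian decay, $E$ is finite and continuous on $[1,a_*]$. By (\ref{first}), $E(1)=O(\ep^{1/2})$. We have
\[
v=\cG_0m\,[\cN(V^0+v)-\cN(V^0)+r_0]+(m-1)V^0 .
\]
We bound each term relative to $\Phi_a$, using (\ref{mult}) and (ii).
\begin{itemize}
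\item The terms containing $r_0$ and $(m-1)V^0$ contribute at most $CM^{-1/2}$.
\item The terms nonlinear in $v$ contribute at most $C(E^2+E^3)$.
\item The terms linear in $v$ that contain $\ep\partial$ contribute at most $CE/M$.
\end{itemize}
It remains to bound $\cG_0m(4S^2v+2S^2\bar v)$. Fix a small $\delta>0$. For $|\nu|\ge\delta\ka$, (ii) gives $CE/(M\delta)$. For $1/\delta\le|\nu|\le\delta\ka$ we use
\[
0<\widehat{S^2}(\nu)=\frac{\nu}{2\sinh(\pi\nu/2)}\le\br\nu e^{-\pi|\nu|/2},\qquad
\Big|\frac{m(\nu+iy)}{1+(\nu+iy)^2}\Big|\le\frac{1+C\delta}{\nu^2}.
\]
The weight $h$ increases on $[0,\ka]$. By (\ref{hlow}), the part of the convolution outside the interval from $0$ to $\nu$ has relative size $O(1/|\nu|)$. So the contribution is at most
\[
\Big(6\int_0^1(1-s)s^{3/2}ds+C\delta\Big)E=\Big(\frac{24}{35}+C\delta\Big)E\le\frac34E .
\]
For $|\nu|\le1/\delta$, (\ref{first}) gives $v^\sharp/\Phi_a=O(\ep^{1/2})$ directly. Altogether,
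\[
E\le(\tfrac34+C/M)E+C(E^2+E^3)+CM^{-1/2}+C\ep^{1/2}.
\]
Fix $M$ large, and then take $\ka$ large. Continuity in $a$ gives $E(a_*)\le CM^{-1/2}$.

The equation for $w$ is
\[
w=\cG_0m\,\big[\cN'(V)^*w+(\cN'(V)^*-\cN_0'(S))\ep S'+\ep\lambda Z\big]+(m-1)\ep S'.
\]
The same bounds show that the finite number $\tilde E=\sup w^\sharp/\Phi_{a_*}$ satisfies $\tilde E\le(\frac34+CM^{-1/2})\tilde E+C$. Hence
\begin{equation}\label{sharp}
v^\sharp+w^\sharp\le C\rho^{3/2}he^{-a_*|\nu|},\qquad V^\sharp+\ep W^\sharp\le Che^{-a_*|\nu|}.
\end{equation}
Now (\ref{mult}) and (\ref{prod}) give $|\hat f|+\ep|\hat g|\le C\mu e^{-||\nu|-\ka|}$ at $\nu+iy$, for $|y|<2$. Shifting contours to $y=\pm3/2$ and to $y=\pm2/3$ proves (c).

\medskip\noindent
{\it (iv) The Stokes constants.} Put
\[
F_\ka(K)=e^{\pi\ka|K|/2}\,\hat V(\ka K),\qquad G_\ka(K)=-i\ep\,e^{\pi\ka|K|/2}\,\hat W(\ka K).
\]
Since $\hat S=\frac12\sech(\pi\nu/2)$, (\ref{sharp}) gives, for $0<|K|<1$,
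\begin{equation}\label{small}
\limsup_{\ka\to\infty}\big(|F_\ka(K)-1+\sigma K|+|G_\ka(K)-K|\big)\le\frac{C|K|^{3/2}}{1-|K|}.
\end{equation}
Let $\Sigma$ be the simplex $s_l\ge0$, $s_1+s_2+s_3=1$, with measure $ds_1ds_2$. With $K_l=Ks_l$, define
\begin{align*}
P[F](K)&=2\int_\Sigma[1-\alpha_1(K_1+K_2)-\alpha_2K_3]\,F(K_1)F(K_2)F(-K_3),\\
Q[F,G](K)&=4\int_\Sigma[1-\alpha_1K_1-\alpha_3K_2]\,G(K_1)F(K_2)F(-K_3)\\
&\quad-2\int_\Sigma[1+\alpha_2K_1-\alpha_3(K_2+K_3)]\,G(-K_1)F(K_2)F(K_3).
\end{align*}
Suppose that $\ep\nu$ has a nonzero limit and $d(\nu)\le1$. Substitute $\nu_l=\nu s_l$ in the convolutions coming from (\ref{ode}) and (\ref{adj}). By (\ref{dom}) and (\ref{sharp}), the rescaled integrands are dominated by the integrable function $Ce^{-\sum|s_l|}/\min_{l\ne l'}(|s_l|+|s_{l'}|)$. They tend to zero outside $\Sigma$. Therefore
\begin{equation}\label{inner}
\begin{aligned}
\nu^{-2}e^{\pi|\nu|/2}\,\widehat{\cN(V)}(\nu)&=P[F_\ka](\ep\nu)+o(1),\\
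-i\ep\nu^{-2}e^{\pi|\nu|/2}\,\widehat{\cN'(V)^*W}(\nu)&=Q[F_\ka,G_\ka](\ep\nu)+o(1).
\end{aligned}
\end{equation}
For $0<|K|<1$, (\ref{reg}) then gives $(1-K^2)F_\ka=P[F_\ka]+o(1)$ and $(1-K^2)G_\ka=Q[F_\ka,G_\ka]+o(1)$.

Next we show that $F_\ka$ converges. Fix $\alpha$ and take any two sequences of parameters $(\ka,\Delta)$ with $\ka\to\infty$. Let $D(K)$ be the upper limit of the modulus of the difference between the two functions $F_\ka$, maximized over the points $\pm K$. Fatou's lemma gives
\[
(1-K^2)D(K)\le C_1(K)\int_0^1(1-s)D(Ks)\,ds,\qquad 0<K<1 .
\]
By (\ref{small}), $C_1$ is locally bounded on $[0,1)$, $C_1(K)\to6$ as $K\to0$, and $D=O(K^{3/2})$. Since $24/35<1$, $D$ vanishes near $0$. By Gronwall's inequality it vanishes on $(0,1)$. The same argument then applies to $G_\ka$. Thus $F_\ka\to F$ and $G_\ka\to G$ pointwise on $0<|K|<1$, where
\begin{equation}\label{volt}
(1-K^2)F=P[F],\qquad (1-K^2)G=Q[F,G].
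\end{equation}

The convergence is locally bounded, so it also holds in $L^1_{\rm loc}(-1,1)$. It is therefore preserved under dilations tending to the identity. So at $\nu=\pm\ka_\pm$ the integrands in (\ref{inner}) converge in measure, and they are dominated as above. Since $\chi(\pm\ka_\pm)=0$, $\Delta\to0$ and $\hat Z^l$ has Gaussian decay, (d) follows with
\[
\Lambda_\pm=P[F](\pm1),\qquad \tilde\Lambda_\pm=\pm Q[F,G](\pm1).
\]
The left sides of (\ref{inner}) are holomorphic in $\alpha$ and locally uniformly bounded. By Vitali's theorem the limits are entire, and the convergence is locally uniform in $\alpha$. They are real for real $\alpha$ by (a).

Finally, let $\alpha$ be real with $|\alpha_1|,|\alpha_2|,|\alpha_3|<1$. The three square brackets in $P$ and $Q$ are then positive for $|K|\le1$. By (\ref{volt}), $F$ and $G$ are continuous on $0<|K|<1$. By (\ref{small}), $F>0$ and $KG>0$ for small $K\ne0$. Suppose these signs hold for $0<|K|<K_0\le1$. Then $P[F](\pm K_0)>0$ and $\pm Q[F,G](\pm K_0)>0$. By (\ref{volt}), the signs cannot first fail at any $K_0<1$. Taking $K_0=1$ gives $\Lambda_\pm>0$ and $\tilde\Lambda_\pm>0$. \hfill$\square$

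\end{document}
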